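\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\su}{s}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{On contact surgery distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the contact surgery distance between two contact $3$-manifolds exceeds the smooth surgery distance by at most two, provided the manifolds are not orientation preserving diffeomorphic. We deduce that a contact surgery number never exceeds the surgery number by three, which answers a question of Etnyre, Kegel, and Onaran. We also consider two contact structures on the same manifold. Three contact $(\pm1)$-surgeries always suffice to relate them, and three can be necessary even when both are Stein fillable.
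\end{abstract}

\maketitle

\section{Introduction}
This note determines how many more surgeries it can take to build a contact $3$-manifold than to build the underlying smooth manifold.

We start in the smooth category. For closed oriented $3$-manifolds $M$ and $M'$, the \emph{surgery distance} $\sd(M,M')$ is the least number of components of a link in $M$ on which some Dehn surgery gives $M'$. If only integer surgeries are allowed we write $\sd_\Z(M,M')$. The distances from $S^3$ are Auckly's \emph{surgery numbers} $\su(M)$ and $\su_\Z(M)$, see \cite{Auckly}.

By a theorem of Ding and Geiges \cite{DG}, any two contact $3$-manifolds are related by contact $(\pm1)$-surgery on a Legendrian link. So we may define the \emph{contact surgery distance} $\cd(\xi,\xi')$ to be the least number of components of a Legendrian link in $(M,\xi)$ on which some rational contact surgery gives $(M',\xi')$. If only the coefficients $\pm1$ are allowed we write $\cd_{\pm1}(\xi,\xi')$. The distances from the standard tight $S^3$ are the \emph{contact surgery numbers} $\cs(M,\xi)$ and $\cs_{\pm1}(M,\xi)$. The variant $\cs_{L,\pm1}(M,\xi)$ allows at most one coefficient $+1$ and requires all others to be $-1$. Etnyre, Kegel, and Onaran \cite{EKO} introduced these numbers and proved
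\[
\cs\leq \su+3,\qquad \cs_{\pm1}\leq \su_\Z+3,\qquad \cs_{L,\pm1}\leq \su_\Z+4.
\]
They found examples in which $\cs-\su$ is $0$, $1$, and $2$, and left the last case open.

\begin{question}[{\cite[Question~1.3]{EKO}}]\label{q}
Can the difference $\cs(M,\xi)-\su(M)$ equal $3$?
\end{question}

Contact surgery numbers have since been studied on a number of specific manifolds \cite{CK,DY,KY}. For general pairs, Kegel, Nonino, and Yadav \cite{KNY} showed that the contact surgery distance exceeds the smooth one by at most five. Our main result lowers five to two.

\begin{theorem}\label{main}
Let $(M,\xi)$ and $(M',\xi')$ be contact manifolds such that $M$ and $M'$ are not orientation preserving diffeomorphic. Then
\[
\cd(\xi,\xi')\leq \sd(M,M')+2\quad\text{and}\quad \cd_{\pm1}(\xi,\xi')\leq \sd_\Z(M,M')+2 .
\]
\end{theorem}

The same construction gives the best constant in each of the three inequalities of \cite{EKO}.

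\begin{theorem}\label{numbers}
Every contact manifold $(M,\xi)$ satisfies
\[
\cs(M,\xi)\leq \su(M)+2,\quad \cs_{\pm1}(M,\xi)\leq \su_\Z(M)+2,\quad \cs_{L,\pm1}(M,\xi)\leq \su_\Z(M)+3,
\]
and none of these constants can be lowered. In particular, the answer to Question~\ref{q} is no.
\end{theorem}

The method comes from the work of Etnyre and Shah on cosmetic contact surgery \cite{ES}. To compare two contact surgeries with the same underlying manifold, they convert both to $(\pm1)$-diagrams and equate the $d_3$-invariants. This gives a quadratic equation in the rotation number, and they show that it has no solutions. We compare two \emph{overtwisted} surgeries, so that a solution produces a contactomorphism. We also choose the knots so that the equation becomes linear, and it can then be solved whenever a parity condition holds. This is done in Section~\ref{common}, and the two theorems are proved in Section~\ref{bounds}.

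The hypothesis in Theorem~\ref{main} cannot be dropped. The parity just mentioned is the usual mod $2$ grading of plane fields, recalled in Section~\ref{d3sec}. It can be corrected at no cost along any smooth surgery that is performed anyway, but when $M=M'$ there is no such surgery.

\begin{theorem}\label{same}
Two contact structures $\xi$ and $\xi'$ on the same manifold satisfy $\cd_{\pm1}(\xi,\xi')\leq 3$, and $\cd_{\pm1}(\xi,\xi')\leq2$ if they have the same parity. There is a rational homology sphere with two Stein fillable contact structures $\xi$ and $\xi'$ for which $\cd_{\pm1}(\xi,\xi')=3$.
\end{theorem}

Thus the best constant $C$ for which $\cd_{\pm1}\leq\sd_\Z+C$ always holds is $3$. The example is built in Section~\ref{three}. There the method of \cite{ES} is used as an obstruction, together with restrictions on Stein fillings. The linear algebra for both arguments is in the Appendix.

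\begin{remark}
With rational coefficients, Theorem~\ref{same} gives $\cd(\xi,\xi')\leq3$ for contact structures on the same manifold. We do not know whether $3$ is attained in that case.
\end{remark}

\begin{remark}
Passing through an overtwisted manifold to gain flexibility is a well-established strategy, see \cite{EH,DGS,EKO}. Gay and Kirby \cite{GK} and Etnyre and Fuller \cite{EF} adjusted rotation numbers to match overtwisted contact structures on the two sides of a hypersurface in a closed $4$-manifold, and our computation has the same shape. Changing a spin$^c$ structure by two surgeries along a knot in the right homology class is reminiscent of the surgery description of a Lutz twist in \cite{DGSLutz}. What is new here is that one pair of surgeries does three jobs. It enters and leaves the overtwisted world, it corrects the spin$^c$ structure, and it corrects the $3$-dimensional invariant.
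\end{remark}

\section{Background and preliminary results}\label{background}

All $3$-manifolds are closed, connected, and oriented, and contact structures are positive and cooriented. Section~\ref{surgsec} fixes our conventions for contact surgery and Section~\ref{otsec} collects what we need about overtwisted structures. Section~\ref{d3sec} discusses homotopy invariants of plane fields, and Section~\ref{steinsec} quotes two theorems on Stein domains.

\subsection{Contact surgery}\label{surgsec}
For a rational number $s\neq0$, contact $(s)$-surgery on a Legendrian knot $L$ replaces a standard neighborhood of $L$ by a tight solid torus whose meridian has slope $s$ with respect to the contact framing. When $s=\pm1$ the new solid torus is unique. It is a standard neighborhood of a Legendrian \emph{dual knot}, and contact $(\mp1)$-surgery on the dual knot undoes the surgery \cite{DG}. The trace of a $(-1)$-surgery is a Weinstein handle. The trace of a $(+1)$-surgery on $L$, turned upside down, is a Weinstein handle whose cocore is a Lagrangian disk bounded by $L$.

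Two Legendrian links can be made disjoint by a Legendrian isotopy, and a contact isotopy shrinks a standard neighborhood arbitrarily close to its core. So any Legendrian link can be moved off the surgery torus of a $(\pm1)$-surgery. In particular, a sequence of $(\pm1)$-surgeries is a surgery on a single link.

Every contact surgery can be converted to a $(\pm1)$-diagram \cite{DG,DGS}. We use the form of the algorithm given in \cite[Section~2.2]{ES}. Write $[c_1,\ldots,c_n]=c_1-1/[c_2,\ldots,c_n]$, where $c_i\leq-2$ for $i\geq2$, and measure $\tb$ against some fixed framing. If $s=[c_1,\ldots,c_n]<0$, then contact $(s)$-surgery on $L$ is $(-1)$-surgery on a stabilization of $L$ and a chain of unknots, with smooth framings $\tb(L)+c_1,c_2,\ldots,c_n$. If $s>1$, it is $(+1)$-surgery on $L$ together with contact $(s/(1-s))$-surgery on a push-off of $L$. The choice of tight solid torus only affects the signs of the stabilizations.

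Given a knot with smooth surgery coefficient $r=[a_1,\ldots,a_n]$, we call the knot together with a chain of $n-1$ unknots, framed by $a_1,\ldots,a_n$, the \emph{expansion} of the surgery. Here $a_1=\lfloor r\rfloor$.

\begin{lemma}\label{twodiagrams}
Consider a contact surgery on $L$ with smooth coefficient $r$. If $\tb(L)=\lfloor r\rfloor+1$, its $(\pm1)$-diagram has no $(+1)$-surgery. If $\tb(L)=\lfloor r\rfloor-1$, it has exactly one. In both cases the trace of the diagram is diffeomorphic to the trace of the expansion.
\end{lemma}
\begin{proof}
In the first case $s=[-1,a_2,\ldots,a_n]$ and the diagram is the expansion. In the second case $s=[1,a_2,\ldots,a_n]$, and there is nothing to prove if $n=1$. Otherwise $s>1$ and $s/(1-s)=[a_2-1,a_3,\ldots,a_n]$. So $L$ has framing $a_1$, the push-off has framing $a_1+a_2-2$, and the two are parallel with respect to the framing $a_1-1$. Sliding the push-off over $L$ turns it into a meridian of $L$ with framing $a_2$, which gives the expansion.
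\end{proof}

\subsection{Overtwisted contact structures}\label{otsec}
We need the relative form of Eliashberg's classification.

\begin{theorem}[Eliashberg, 1989 \cite{El89}]\label{eliashberg}
Let $A\subset M$ be a closed subset, possibly empty, with connected complement. A plane field that is contact near $A$ is homotopic rel $A$ to a contact structure that is overtwisted on $M\setminus A$. If two contact structures agree near $A$, are overtwisted on $M\setminus A$, and are homotopic rel $A$, then they are isotopic rel $A$.
\end{theorem}

Let $\xi_{ot}$ be the overtwisted structure on $S^3$ that is homotopic to the tight one. By the theorem, connected sum with $\xi_{ot}$ does not change an overtwisted contact manifold. We also use two standard facts. First, summing a Legendrian knot with the boundary of a disjoint overtwisted disk raises its contact framing by one. Second, $(+1)$-surgery on a stabilized knot is overtwisted, since a push-off of the destabilization bounds an overtwisted disk after the surgery.

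The solid torus glued in by a rational contact surgery is usually not a standard neighborhood, so a Legendrian knot need not be displaceable from it. The next lemma avoids this difficulty.

\begin{lemma}\label{displace}
For each $s\neq0$ there is a choice $V_s$ of tight solid torus for contact $(s)$-surgery with the following property. Suppose that surgery is performed on a Legendrian link with overtwisted exterior, using these solid tori. Then every Legendrian knot in the surgered manifold can be Legendrian isotoped into the exterior.
\end{lemma}
\begin{proof}
Let $N_s$ be a standard neighborhood of a Legendrian knot, in coordinates in which its meridian has slope $s$. Its dividing slope may be taken to be any neighbor of $s$ in the Farey graph. Every slope that is clockwise of $s$ and anti-clockwise of the dividing slope is realized by a concentric convex torus with two dividing curves \cite{Honda}. Neighbors of $s$ accumulate at $s$ from both sides, so we can choose $N_s$ to contain such a torus of slope $0$. Let $V_s\subset N_s$ be the solid torus that it bounds.

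Let $E$ be the exterior of the link. Homotope its plane field, rel boundary, so that a collar of each boundary torus is a copy of the corresponding layer $N_s\setminus V_s$. This is possible because we can insert the layer followed by its reflection. By the first part of Theorem~\ref{eliashberg} we may make the new plane field an overtwisted contact structure without changing it on the collars. By the second part it is then isotopic, rel boundary, to the original structure on $E$. Hence the surgery tori lie in disjoint standard neighborhoods of Legendrian knots, and any Legendrian knot can be moved off these.
\end{proof}

\subsection{The $d_3$-invariant and parity}\label{d3sec}
An \emph{almost complex filling} of $(M,\xi)$ is a compact almost complex $4$-manifold $X$ with $\partial X=M$ whose complex tangencies along the boundary are $\xi$. An \emph{almost complex cap} is defined in the same way, with boundary $-M$.

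Let $V$ be the trace of a $(\pm1)$-diagram with $q$ coefficients equal to $+1$. Then $V\#q\CP^2$ carries an almost complex structure inducing the contact structures at both ends. Its Chern class is $3$ on each new projective line, and on $V$ it is a class $c$ whose values on the handles are the rotation numbers \cite{Gompf,DGS}. Applying this to diagrams from and to the standard $S^3$, and closing up with $B^4$ or $\CP^2\setminus B^4$, we see that every contact manifold has a simply connected almost complex filling and a simply connected almost complex cap.

For a rational homology sphere with filling $X$, set
\[
d_3(\xi)=\tfrac14\bigl(c_1^2(X)-3\sigma(X)-2(\chi(X)-1)\bigr).
\]
This invariant is due to Gompf \cite{Gompf}, and in this normalization it is additive under connected sum. On $S^3$ it identifies the overtwisted structures with $\Z$. If the diagram above leads from $\xi$ to $\xi'$ and both ends are rational homology spheres, then
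\begin{equation}\label{d3}
d_3(\xi')=d_3(\xi)+\tfrac14\bigl(c^2-3\sigma(V)-2\chi(V)\bigr)+q .
\end{equation}

For an arbitrary contact manifold, define its \emph{parity} by
\[
P(\xi)=\chi(X)+\sigma(X)\in\Z/4 .
\]
A closed almost complex $4$-manifold has $2\chi+3\sigma=c_1^2\equiv\sigma \pmod 8$, and hence $\chi+\sigma\equiv0\pmod4$. So $P(\xi)=-\chi(C)-\sigma(C)$ for any cap $C$, and $P(\xi)$ depends only on the homotopy class of $\xi$. Since $\chi+\sigma$ is even for every closed oriented $4$-manifold, the parities of two contact structures on one manifold differ by $0$ or $2$. Up to normalization, $P$ is the mod $2$ grading of Kronheimer and Mrowka \cite{KMbook}. On an integer homology sphere $P=1+2d_3$. For the diagram above we have
\begin{equation}\label{parity}
P(\xi')=P(\xi)+\chi(V)+\sigma(V)+2q .
\end{equation}

When the Euler class is not torsion, the following standard criterion replaces equality of $d_3$-invariants.

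\begin{lemma}\label{criterion}
Let $\eta_0$ and $\eta_1$ be contact structures on $Y$. Let $Z_-$ be a simply connected almost complex filling of $\eta_0$, let $Z_+$ be a simply connected almost complex cap of $\eta_1$, and set $Z=Z_-\cup_YZ_+$. Suppose some characteristic class $c\in H^2(Z;\Z)$ restricts to $c_1(Z_-)$ and $c_1(Z_+)$ and satisfies $c^2=2\chi(Z)+3\sigma(Z)$. Then $\eta_0$ and $\eta_1$ are homotopic as plane fields.
\end{lemma}
\begin{proof}
Take the spin$^c$ structure on $Z$ with Chern class $c$. The groups $H^2(Z_\pm;\Z)$ have no torsion, so it restricts to the spin$^c$ structures of the two almost complex structures. A unit section of the positive spinor bundle $S^+$ determines an almost complex structure, and the given ones on $Z_\pm$ arise in this way \cite{KM}. Insert a collar $Y\times[0,1]$ between $Z_-$ and $Z_+$. The only obstruction to extending the two sections over the collar is the Euler number of $S^+$, which is $\frac14(c^2-2\chi(Z)-3\sigma(Z))=0$. An extension gives an almost complex structure on the collar, and the complex tangencies to the slices form the required homotopy.
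\end{proof}

\subsection{Past results on Stein domains}\label{steinsec}
The following theorems are used only in Section~\ref{three}.

\begin{theorem}[Akbulut and Matveyev, 1998 \cite{AM}]\label{am}
Let $X_1\cup_\partial X_2$ be a closed oriented $4$-manifold, where each $X_i$ has a handle decomposition with no $3$- or $4$-handles. Then the same manifold can be written as $\widetilde X_1\cup_\partial\widetilde X_2$, where $\widetilde X_i$ is homotopy equivalent to $X_i$ and both $\widetilde X_1$ and $-\widetilde X_2$ are Stein domains.
\end{theorem}

\begin{theorem}[Eliashberg, 1990 \cite{El90}, see {\cite[Theorem~16.7]{CE}}]\label{split}
Every Stein filling of a connected sum of contact $3$-manifolds is diffeomorphic to a boundary connected sum of Stein fillings of the summands.
\end{theorem}

\section{Contact structures with a common surgery}\label{common}

In this section we show that two contact structures of the same parity become contactomorphic after one $(+1)$-surgery on each. The statement leaves some freedom in the first knot, which we will need later.

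\begin{proposition}\label{key}
Let $\xi_0$ and $\xi_1$ be contact structures on $M$ with $P(\xi_0)=P(\xi_1)$. There is a class $o\in H_1(M;\Z)$ with the following property. For every Legendrian knot $K_0$ in $(M,\xi_0)$ representing $o$, there are a stabilized Legendrian knot $J$ in the standard $S^3$ and a Legendrian knot $K'$ in $(M,\xi_1)$ such that the contact $(+1)$-surgeries on $K_0\#J$ and on $K'$ are contactomorphic.
\end{proposition}

\begin{proof}
We first choose $o$. Let $X$ be a simply connected almost complex filling of $\xi_0$ and $C$ a simply connected almost complex cap of $\xi_1$. The closed manifold $Z_0=X\cup_MC$ is simply connected, and
\begin{equation}\label{even}
\chi(Z_0)+\sigma(Z_0)\equiv P(\xi_0)-P(\xi_1)\equiv0\pmod 4 .
\end{equation}
Since $H^3(Z_0,C)\cong H_1(X)=0$, the restriction $H^2(Z_0)\to H^2(C)$ is onto. So there is a characteristic class $b\in H^2(Z_0)$ with $b|_C=c_1(C)$. Both $b|_X$ and $c_1(X)$ are characteristic, so by Poincar\'e duality there is a class $a\in H_2(X,M)$ with
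\begin{equation}\label{defa}
\langle c_1(X),A\rangle=\langle b,A\rangle+2A\cdot a\quad\text{for all }A\in H_2(X).
\end{equation}
Set $o=\partial a$.

Now let $K_0$ be given, and let $K_1$ be a Legendrian knot in $(M,\xi_1)$ that is smoothly isotopic to it. By stabilizing we may assume that their contact framings agree. Stabilizing $K_0$ is a connected sum with a Legendrian unknot, which we absorb into $J$. After an isotopy of $\xi_1$, both knots have the same underlying framed knot $K$. The two $(+1)$-surgeries then have the same trace $U$, a cobordism from $M$ to a manifold $Y$, and they give contact structures $\eta_0$ and $\eta_1$ on $Y$. Let $\overline U$ be $U$ turned upside down. Then
\[
Z_-=X\cup (U\#\CP^2)\quad\text{and}\quad Z_+=\overline U\cup C
\]
are a simply connected almost complex filling of $\eta_0$ and a simply connected almost complex cap of $\eta_1$. We will apply Lemma~\ref{criterion} to $Z=Z_-\cup Z_+$.

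We next describe the homology of $Z$. The double $U\cup_Y\overline U$ is the result of surgery on $M\times[0,1]$ along $K\times\{1/2\}$. Its belt sphere $S$ is the double of the cocore of the handle in $U$. Thus $Z=Z'\#\CP^2$, where $Z'$ is obtained from $Z_0$ by surgery on a circle. We have $S\cdot S=0$, and the lattice $S^\perp/S$, formed in $H_2(Z')$, is naturally isometric to $H_2(Z_0)$.

Choose $2$-chains $\Sigma_0\subset X$ and $\Sigma_1\subset C$ with boundary $K$, with $\Sigma_0$ in the class $a$. Let $\Sigma=[\Sigma_0-\Sigma_1]\in H_2(Z_0)$. Closing up $\Sigma_0$ with the core of the handle in $U$, and $\Sigma_1$ with the mirror image of that core, gives classes $E_0$ and $E_1$ with
\[
H_2(X\cup U)=H_2(X)\oplus\Z E_0\quad\text{and}\quad H_2(Z_+)=H_2(C)\oplus\Z E_1 .
\]
Orient $S$ so that $E_0\cdot S=E_1\cdot S=1$, and let $e=E_0\cdot E_0$. Note that $E_0\cdot E_1=0$, since the two classes lie on opposite sides of $Y$. The span of $E_0$ and $S$ is unimodular, and its orthogonal complement maps isomorphically to $S^\perp/S$. This gives a splitting
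\[
H_2(Z')=H_2(Z_0)\oplus\langle E_0,S\rangle ,
\]
in which a class $v\in S^\perp$ with image $\bar v\in H_2(Z_0)$ is written $\bar v+(v\cdot E_0)S$. In particular,
\begin{equation}\label{classes}
A\mapsto A+(A\cdot a)S,\qquad B\mapsto B,\qquad E_1=E_0-\Sigma-eS
\end{equation}
for $A\in H_2(X)$ and $B\in H_2(C)$.

For an integer $m$, define $c\in H^2(Z)$ to be $b$ on $H_2(Z_0)$, to be $3$ on the projective line, and to satisfy
\[
\langle c,S\rangle=2,\qquad\langle c,E_0\rangle=e+2m .
\]
By Lemma~\ref{linear} this class is characteristic and $c^2=b^2+8m+9$. Since $\chi(Z)=\chi(Z_0)+3$ and $\sigma(Z)=\sigma(Z_0)+1$, the equation $c^2=2\chi(Z)+3\sigma(Z)$ reads
\[
8m=2\chi(Z_0)+3\sigma(Z_0)-b^2 .
\]
We have $b^2\equiv\sigma(Z_0)\pmod8$, so the right side is divisible by $8$ by \eqref{even}. Let $m$ be the solution.

By \eqref{defa} and \eqref{classes}, the class $c$ agrees with $c_1(Z_-)$ on $H_2(X)$ and on the projective line, and with $c_1(Z_+)$ on $H_2(C)$. Only $E_0$ and $E_1$ remain, where $c$ takes the values $e+2m$ and $2m-e-\langle b,\Sigma\rangle$. All the classes involved are characteristic, so
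\[
\langle c-c_1(Z_-),E_0\rangle=2k_0\quad\text{and}\quad\langle c-c_1(Z_+),E_1\rangle=2k_1
\]
for some integers $k_0$ and $k_1$. Up to sign, the value of the Chern class on $E_i$ is the rotation number of $K_i$ with respect to $\Sigma_i$. For $E_0$ this was recalled in Section~\ref{d3sec}. For $E_1$ it holds because $K_1$ bounds the Lagrangian cocore of the Weinstein handle $\overline U$.

Finally, we correct these rotation numbers. Choose $g\geq\max(1,|k_0|,|k_1|)$. The torus knot $T_{2,2g+1}$ has a Legendrian representative with $\tb=2g-1$ and $\rot=0$. Stabilizing it $2g$ times gives representatives with $\tb=-1$ and any even rotation number between $-2g$ and $2g$. Let $J_i$ be one with $\rot(J_i)=\pm2k_i$. Replace $K_i$ by $K_i\#J_i$, and $\Sigma_i$ by its boundary sum with a Seifert surface for $J_i$.

The new knots are again smoothly isotopic, and since $\tb(J_i)=-1$ their contact framings with respect to the $\Sigma_i$ have not changed. Hence $a$, $\Sigma$, and $e$ are unchanged, and so are $m$ and the values of $c$. On the other hand, the value of the Chern class on $E_i$ changes by $\pm\rot(J_i)$, and we choose the signs so that this change is $2k_i$. Now $c$ restricts to $c_1(Z_-)$ and $c_1(Z_+)$, so Lemma~\ref{criterion} shows that the $(+1)$-surgeries on $K_0\#J_0$ and $K_1\#J_1$ are homotopic. Both knots are stabilized, so both surgeries are overtwisted, and they are isotopic by Theorem~\ref{eliashberg}.
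\end{proof}

\section{Bounding contact surgery distances}\label{bounds}

Theorems~\ref{main} and~\ref{numbers}, and the upper bounds in Theorem~\ref{same}, all come from the next proposition.

\begin{proposition}\label{build}
Let $(M,\xi)$ and $(M',\xi')$ be contact manifolds. Suppose $M'$ is obtained by surgery on a link $L_1\cup\cdots\cup L_n$ in $M$ with coefficients $r_i\in\Q$, and let $V$ be the trace of the expansion. Let $\epsilon\in\{0,1\}$ satisfy $\epsilon\leq n$ and
\begin{equation}\label{condition}
P(\xi')=P(\xi)+\chi(V)+\sigma(V)+2\epsilon .
\end{equation}
Then $(M',\xi')$ is obtained from $(M,\xi)$ by contact surgery on a link with $n+2$ components. If every $r_i$ is an integer, then exactly $1+\epsilon$ of the contact coefficients are $+1$ and the rest are $-1$.
\end{proposition}
\begin{proof}
Let $\zeta=\xi\#\xi_{ot}$. This is a contact structure on $M$ that is homotopic to $\xi$ and equals $\xi$ outside a ball $B$. Realize the link as a Legendrian link in $M\setminus B$. By stabilizing, and by summing with boundaries of disjoint overtwisted disks in $B$, arrange that $\tb(L_i)=\lfloor r_i\rfloor+1$ for all $i$, except that $\tb(L_1)=\lfloor r_1\rfloor-1$ if $\epsilon=1$. We may assume that every component still has a part outside $B$ and that $B$ contains an overtwisted disk in the exterior of the link.

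Perform contact surgery on this link with smooth coefficients $r_i$, using the solid tori from Lemma~\ref{displace}. Call the result $(M',\zeta')$. By Lemma~\ref{twodiagrams} and \eqref{parity}, we have $P(\zeta')=P(\xi')$. Let $o\in H_1(M')$ be the class given by Proposition~\ref{key} for $\xi_0=\zeta'$ and $\xi_1=\xi'$.

The first homology of the link exterior surjects onto $H_1(M')$. It is generated by the meridians together with loops generating $H_1(M)$, and all of these can be taken outside $B$. So $o$ is represented by a Legendrian knot $K_0$ that misses both $B$ and the surgery tori. In this region $\xi$, $\zeta$, and $\zeta'$ coincide. Let $J$ and $K'$ be as in Proposition~\ref{key}, and form $K=K_0\#J$ in a small Darboux ball in the same region.

Let $(Y,\eta)$ be the result of $(+1)$-surgery on $K$ in $(M,\zeta)$. It is the connected sum of $\xi_{ot}$ with the $(+1)$-surgery on $K$ in $(M,\xi)$. The latter is already overtwisted, because $K$ is stabilized. Hence $(Y,\eta)$ is obtained from $(M,\xi)$ by a single $(+1)$-surgery.

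The $L_i$ form a Legendrian link in $(Y,\eta)$ with overtwisted exterior. Surgery on this link gives the $(+1)$-surgery on $K$ in $(M',\zeta')$, which is contactomorphic to the $(+1)$-surgery on $K'$ in $(M',\xi')$. So the surgered manifold contains a Legendrian knot $K^*$, the dual of $K'$, on which $(-1)$-surgery gives $(M',\xi')$. By Lemma~\ref{displace} we may move $K^*$ into the exterior of the $L_i$.

Thus $(M',\xi')$ is obtained by contact surgery on the link $L_1\cup\cdots\cup L_n\cup K^*$ in $(Y,\eta)$. Move this link off the surgery torus of the first $(+1)$-surgery. This gives a diagram in $(M,\xi)$ with $n+2$ components. If the $r_i$ are integers, the coefficients $+1$ occur on the first knot and, when $\epsilon=1$, on $L_1$. All the other coefficients are $-1$.
\end{proof}

We note that \eqref{condition} always holds for one value of $\epsilon\in\{0,1\}$. Indeed, a filling of $\xi$, the trace $V$, and a cap of $\xi'$ form a closed manifold, on which $\chi+\sigma$ is even. We also note that adding a split $(+1)$-framed unknot to the link leaves $M'$ unchanged and increases $\chi(V)+\sigma(V)$ by $2$. So we may always take $\epsilon=0$ at the cost of one more component.

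\begin{proof}[Proof of Theorem~\ref{main}]
Take a link realizing $\sd(M,M')$ or $\sd_\Z(M,M')$. By hypothesis it has $n\geq1$ components, so both values of $\epsilon$ are allowed in Proposition~\ref{build}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{numbers}]
If $M\neq S^3$, the first two inequalities are special cases of Theorem~\ref{main}. For $S^3$ they were proved in \cite{EKO}, and they can also be seen as follows. An overtwisted structure with even $d_3$-invariant has the same parity as the tight one. So Proposition~\ref{build}, with $n=0$, gives a two-component diagram for it with coefficients $+1$ and $-1$. Stabilize the second component once with each sign and change its coefficient to $+1$. The smooth diagram and the rotation numbers are unchanged and the result is overtwisted. By \eqref{d3}, the $d_3$-invariant has increased by one. This accounts for all odd values.

For the third inequality, take a link realizing $\su_\Z(M)$. Add a split $(+1)$-framed unknot if necessary, and apply Proposition~\ref{build} with $\epsilon=0$.

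There are contact structures on $S^3$ with $\cs=2$ by \cite{EKO}, so the first two constants are optimal. For the third, let $\xi$ be the overtwisted structure on $S^3$ with $d_3(\xi)=9$, and suppose $\cs_{L,\pm1}(S^3,\xi)\leq2$. Since $\xi$ is not Stein fillable, the diagram has $q=1$. If it has one component, with rotation number $x$, then \eqref{d3} gives $x^2=37$ or $x^2=-31$, which is impossible. If it has two components, then \eqref{d3} gives $c^2=36+3\sigma$. The congruence $c^2\equiv\sigma\pmod8$ forces $\sigma=\pm2$. For $\sigma=-2$ we get $c^2=30$ in a negative definite lattice. For $\sigma=2$ we get $c^2=42$, which contradicts Lemma~\ref{seven}. Hence $\cs_{L,\pm1}(S^3,\xi)=3$.
\end{proof}

\section{Contact structures at distance three}\label{three}

We now construct the example in Theorem~\ref{same}. It is a connected sum of two kinds of pieces. Recall that a Stein filling $F$ of a rational homology sphere has $b_1(F)=b_3(F)=0$, so the parity of its boundary is $1+2b_2^+(F)$.

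\begin{lemma}\label{pieceone}
There is an integer homology sphere $N$ with contact structures $\alpha$ and $\alpha'$ such that
\begin{enumerate}
\item $\alpha$ has a Stein filling with $b_2=b_2^+=1$,
\item every Stein filling of $\alpha$ has $b_2^+\geq1$, and
\item $\alpha'$ has a contractible Stein filling.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Theorem~\ref{am} to $\CP^2=(\CP^2\setminus B^4)\cup B^4$. We obtain Stein domains $\widetilde X_1\simeq S^2$ and $-\widetilde X_2$ with the same oriented boundary $N$. The second is contractible, so $N$ is a homology sphere and $\widetilde X_1$ has intersection form $\langle1\rangle$. Let $\alpha$ and $\alpha'$ be the induced contact structures. Then $P(\alpha)=3$, so every Stein filling of $\alpha$ has odd $b_2^+$.
\end{proof}

\begin{lemma}\label{piecetwo}
The lens space $L(4,1)$ has contact structures $\beta$ and $\beta'$ such that
\begin{enumerate}
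\item $\beta$ has a Stein filling with $b_2=0$, and $d_3(\beta)=0$,
\item $\beta'$ has a negative definite Stein filling, and $d_3(\beta')=1/4$, and
\item every Stein filling of $\beta'$ has $b_2\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta$ be the boundary of the disk cotangent bundle of $\mathbb{RP}^2$. Let $\beta'$ be the $(-1)$-surgery on the Legendrian unknot with $\tb=-3$ and $\rot=0$. Then \eqref{d3} gives $d_3(\beta')=1/4$. A Stein filling with $b_2=0$ forces $d_3=0$, which proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{same}]
If $\xi$ and $\xi'$ have the same parity, apply Proposition~\ref{build} to the empty link. Otherwise apply it to a $(+1)$-framed unknot with $\epsilon=0$. This proves the two upper bounds.

For the example, choose $k\geq6$ so that the integer $u=k-12\,d_3(\alpha)$ satisfies $u>6$ and $u\equiv1\pmod{49}$. Set
\[
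M=(\#^3N)\#(\#^kL(4,1)),\quad \xi=(\#^3\alpha)\#(\#^k\beta),\quad \xi'=(\#^3\alpha')\#(\#^k\beta').
\]
Boundary connected sums give a Stein filling $F$ of $\xi$ with $b_2=b_2^+=3$, and a Stein filling $F'$ of $\xi'$ with $b_2^+=0$. By Theorem~\ref{split} and the two lemmas, every Stein filling of $\xi$ has $b_2^+\geq3$ and every Stein filling of $\xi'$ has $b_2\geq k$. Suppose that a $(\pm1)$-diagram with at most two components leads from $\xi$ to $\xi'$. There are three cases.

If every coefficient is $-1$, attaching the corresponding Weinstein handles to $F$ gives a Stein filling of $\xi'$ with $b_2\leq5<k$. This is a contradiction.

If every coefficient is $+1$, then $\xi$ is obtained from $\xi'$ by at most two $(-1)$-surgeries. Attaching the handles to $F'$ gives a Stein filling of $\xi$ with $b_2^+\leq2$, again a contradiction.

So there is one coefficient of each sign. The trace $V$ has $\chi(V)=b_2(V)=2$, and its intersection form is nondegenerate because $M$ is a rational homology sphere. We have $P(\xi)=3$ and $P(\xi')=1$, so \eqref{parity} gives $\sigma(V)\equiv2\pmod4$. Thus $V$ is definite. Since $4(d_3(\xi')-d_3(\xi))=u$, equation \eqref{d3} becomes
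\[
c^2=u+3\sigma(V).
\]
If $\sigma(V)=-2$, the right side is positive, which is impossible. Hence $V$ is positive definite and $c^2=u+6\equiv7\pmod{49}$. The cokernel of the intersection form of $V$ is a subquotient of $H_1(\partial V)$, which is a $2$-group. So the determinant of the form is a power of $2$, and we have a contradiction with Lemma~\ref{seven}. Therefore $\cd_{\pm1}(\xi,\xi')=3$.
\end{proof}

\appendix
\section{Two lattice computations}

If a nondegenerate lattice has Gram matrix $Q$ and a covector $c$ has coordinates $\mathbf r$, then $c^2=\mathbf r^TQ^{-1}\mathbf r$.

\begin{lemma}\label{linear}
For the matrix $Q=\begin{bmatrix}e&1\\1&0\end{bmatrix}$, the covector $\mathbf r=(e+2m,2)$ is characteristic and has square $8m$.
\end{lemma}
\begin{proof}
The entries of $\mathbf r$ agree mod $2$ with the diagonal entries of $Q$. Since $Q^{-1}=\begin{bmatrix}0&1\\1&-e\end{bmatrix}$, the square is $4(e+2m)-4e=8m$.
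\end{proof}

\begin{lemma}\label{seven}
Let $Q$ be a symmetric $2\times2$ integer matrix with determinant $2^j$, where $j\geq0$, and let $\mathbf r\in\Z^2$. If $\mathbf r^TQ^{-1}\mathbf r$ is an integer divisible by $7$, then it is divisible by $49$.
\end{lemma}
\begin{proof}
Write $2^jQ^{-1}=\begin{bmatrix}p&t\\t&w\end{bmatrix}$, so that $pw-t^2=2^j$, and write $\mathbf r=(x,y)$. Modulo $7$, the number $2^j$ is a nonzero square and $-1$ is not a square. In particular $7$ does not divide $p$. We have
\[
2^jp\;\mathbf r^TQ^{-1}\mathbf r=(px+ty)^2+2^jy^2 .
\]
If the right side is divisible by $7$, then so are $y$ and $px+ty$. The right side is then divisible by $49$, and $2^jp$ is prime to $7$.
\end{proof}

\end{document}
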